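\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Donsker's theorem for square integrable functions of stable random fields: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a stationary Gaussian sequence with summable covariances, every square integrable function of the sequence satisfies Donsker's invariance principle. For stable processes, Gaussian limits have been established only for restricted classes of functions. We prove that every square integrable function of a stationary $\alpha$-stable random field on $\Z^d$, $0<\alpha<2$, satisfies the invariance principle if and only if an explicit sequence of dependence coefficients is summable. No regularity, causality, symmetry or higher moment is assumed. When the condition fails, there is a square integrable function whose normalized sums are not even tight. Sufficiency is deduced from a theorem for general infinitely divisible fields.
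\\ \\
\footnotesize \textit{AMS 2020 subject classifications:} 60F17; 60G10; 60G52; 60G60
\\
\textit{Keywords:} Breuer--Major theorem; Invariance principle; Moving averages; Stable random fields
\end{abstract}

\section{Introduction}\label{intro}

Let $(X_k)_{k\in\Z^d}$ be a stationary random field and let $f$ be a measurable function with $\E f(X_0)^2<\infty$. Empirical distribution functions, empirical characteristic functions and low order sample moments are all averages of variables $f(X_k)$. Their fluctuations are described by the process
\begin{align}\label{Wn}
W_n^f(u)=n^{-d/2}\sum_{0<k\le nu}\big(f(X_k)-\E f(X_0)\big),\quad u\in[0,1]^d,
\end{align}
where inequalities between vectors are coordinatewise. We say that $f$ satisfies the \emph{invariance principle} if the series
\begin{align*}
\eta^2=\sum_{k\in\Z^d}\Cov\big(f(X_0),f(X_k)\big)
\end{align*}
converges absolutely and $W_n^f$ converges in distribution, with respect to the uniform norm, to $\eta B$, where $B$ is a standard Brownian sheet. For independent variables this is true for every $f$, and one would like to know how much dependence can be allowed before it fails for some $f$.

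For Gaussian sequences the situation is well understood. Breuer and Major \cite{BM} proved that summable covariances give the central limit theorem for every $f$. Tightness was obtained by Nourdin and Nualart \cite{NN} under a moment of order $p>2$, and recently under a second moment alone \cite{BH,MPZ}.

Consider now a non-degenerate stationary $\alpha$-stable field, $0<\alpha<2$, given by
\begin{align}\label{stable}
X_k=b_k+\int_{\mathcal S}g_k(s)\,M(ds),\quad k\in\Z^d.
\end{align}
Here $M$ is an $\alpha$-stable random measure with control measure $\mu$ and arbitrary skewness, and $b_k$ are constants. Every symmetric stable field has such a representation \cite{ST}. Covariances do not exist, and in their place we use
\begin{align}\label{rho}
\rho(k)=\frac{\int_{\mathcal S}|g_0g_k|^{\alpha/2}\,d\mu}{\int_{\mathcal S}|g_0|^\alpha\,d\mu},\quad k\in\Z^d.
\end{align}
The numerator appears in the covariance bounds of Pipiras, Taqqu and Abry \cite{PTA}. In the symmetric case, a theorem of Chang and Chen \cite{CC} identifies $\rho(k)$ with the maximal correlation of $X_0$ and $X_k$.

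The limit theory for \eqref{stable} started with Hsing \cite{Hsing}, who proved the central limit theorem for bounded functions of causal discrete-time moving averages. Pipiras and Taqqu \cite{PT} extended it to causal continuous-time moving averages. Certain unbounded functions were treated by Wu \cite{Wu} and in \cite{PTA}, the latter for $\alpha>1$ and under growth and monotonicity assumptions on $f$. Malliavin calculus has given rates of convergence for $f\in C_b^2$ \cite{BPT}, and a functional limit theorem for Poisson noise under regularity assumptions on $f$ \cite{KW}. The closest result is due to Stojanovic and Samorodnitsky \cite{SS}. For symmetric processes on $\Z$ generated by dissipative flows, they prove the invariance principle for the powers $f(x)=|x|^p$, $0<p<\alpha/2$. For discrete-time moving averages their condition reads $\sum_k\rho(k)^\vartheta<\infty$ for some $\vartheta<1$, and with $\vartheta=1$ they obtain only convergence of finite-dimensional distributions. These works leave open whether there is a stable analogue of the Breuer--Major theorem, valid for every square integrable $f$, and what its exact hypothesis is. Our main result answers both questions, in functional form.

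\begin{theorem}\label{main}
Let $(X_k)_{k\in\Z^d}$ be a stationary $\alpha$-stable field as in \eqref{stable}. The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\sum_{k\in\Z^d}\rho(k)<\infty$.
\item Every $f$ with $\E f(X_0)^2<\infty$ satisfies the invariance principle.
\item For every $f$ with $\E f(X_0)^2<\infty$, the sequence $W_n^f(1,\dots,1)$, $n\ge1$, is tight.
\end{enumerate}
\end{theorem}

In particular, the invariance principle of \cite{SS} holds with $\vartheta=1$, for all square integrable functions and in all dimensions. For this class of functions the condition cannot be weakened. The implication from (i) to (ii) is a special case of the next result, in which stability plays no role. Lévy measures of random fields are recalled in Section~\ref{prel}.

\begin{theorem}\label{mainID}
Let $(X_k)_{k\in\Z^d}$ be a stationary $\R^q$-valued infinitely divisible field without Gaussian component. Denote its L\'evy measure by $Q$ and the L\'evy measure of $X_0$ by $\nu$. Suppose that there is $K<\infty$ such that
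\begin{align}\label{G}
\sum_{k\in\Z^d}\int\psi(x_0)\psi(x_k)\,Q(dx)\le K\int\psi^2\,d\nu
\end{align}
for all measurable $\psi:\R^q\to[0,\infty)$ with $\psi(0)=0$. Then every $f$ with $\E f(X_0)^2<\infty$ satisfies the invariance principle.
\end{theorem}

Our starting point is the method used by Nielsen and Pedersen \cite{NP} for quadratic forms of sampled L\'evy driven moving averages. They truncate the kernels to obtain a finitely dependent sequence. They then remove the truncation by dominated convergence, the dominating series being controlled by periodizing the kernels and by a version of Young's inequality. We apply this scheme to the integrand in the martingale representation of $f(X_k)$, taken with respect to an auxiliary time variable. The same representation is used in \cite{CC} to bound the correlation of two variables. Condition \eqref{G} is the corresponding periodization condition, and for moving averages it takes the form considered in \cite{NP} (Example~\ref{MA}).

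Tightness requires further work, as we only have second moments and there is no hypercontractivity. We use chaining with adaptive truncation, an idea of Ossiander \cite{Oss} which Nishiyama \cite{Nish} developed for martingales with jumps. To make it applicable, we split $f$ according to the size of its values and show that the integrands of the pieces are almost orthogonal, even after taking absolute values.

Section~\ref{prel} fixes notation and collects the facts we need on Poisson integrals. Section~\ref{results} states two more general theorems, from which those above follow, and gives examples. One of them shows that Theorem~\ref{main}, unlike its Gaussian counterpart, does not extend to functions of two neighbouring variables. All proofs are in Section~\ref{proofs}.

\section{Preliminaries}\label{prel}

We write $\|\cdot\|_p$ for the norm of $L^p(\Pb)$, $|k|$ for the maximum norm of $k\in\Z^d$, and $\Lambda_n=\{1,\dots,n\}^d$. Let $E=(\R^q)^{\Z^d}$, with shifts $(\theta_kx)_j=x_{j+k}$. Throughout, $Q$ is a shift invariant measure on $E$ with $Q(\{0\})=0$ and $Q(|x_0|>\varepsilon)<\infty$ for all $\varepsilon>0$. The image of $Q$ under $x\mapsto x_0$, restricted to $\R^q\setminus\{0\}$, is denoted by $\nu$.

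Let $N$ be a Poisson process on $[0,1]\times E$ with intensity $\lambda(dt,dx)=dt\,Q(dx)$, and set $\tilde N=N-\lambda$. Predictability always refers to the variable $t$. Let $N^k$ consist of the points $(t,x_k)$, where $(t,x)$ is a point of $N$ with $x_k\neq0$. Each $N^k$ is a Poisson process with intensity $dt\,\nu(dv)$. A real random variable $F=\Phi(N^0)$ will be called a \emph{local functional}. We write $F_k=\Phi(N^k)$ and, for integrable $F$ and finite $A\subseteq\Z^d$,
\begin{align*}
S_A(F)=\sum_{k\in A}(F_k-\E F).
\end{align*}

A stationary infinitely divisible field without Gaussian component has a unique L\'evy measure $Q$ of the above type, whose projections are the L\'evy measures of the finite-dimensional distributions. The field can be realized as
\begin{align}\label{LI}
X_k=b+\lim_{\varepsilon\downarrow0}\Big(\int_{|v|>\varepsilon}v\,N^k(dt,dv)-\int_{\varepsilon<|v|\le1}v\,\nu(dv)\Big),
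\end{align}
see \cite{Ros,Sato}. Thus $f(X_0)$ is a local functional. If the field is $\alpha$-stable, then $Q(RA)=R^{-\alpha}Q(A)$ for $R>0$. For \eqref{stable} we may assume that
\begin{align}\label{Qstable}
\int\Psi\,dQ=\int_{\mathcal S}\int_0^\infty\Psi\big((zg_k(s))_{k\in\Z^d}\big)z^{-1-\alpha}\,dz\,\mu(ds)
\end{align}
for all measurable $\Psi\ge0$ with $\Psi(0)=0$. Indeed, if $\varsigma$ is the skewness intensity of $M$, replace $\mathcal S$ by two copies carrying the functions $\pm g_k$ and the measures $c_\alpha(1\pm\varsigma)\mu$, for a suitable constant $c_\alpha$. This does not change $\rho$.

By the martingale representation theorem \cite{LP}, every square integrable local functional can be written as $F=\E F+\int h\,d\tilde N^0$. Here $\tilde N^0$ is the compensated version of $N^0$, and $h=h(N^0;t,v)$ is predictable with $\E\int h^2\,dt\,d\nu=\Var F$. We call $h$ the \emph{integrand} of $F$. Setting $h(\cdot\,;t,0)=0$, we get
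\begin{align}\label{rep}
F_k-\E F=\int H_k\,d\tilde N,\quad H_k(t,x)=h(N^k;t,x_k).
\end{align}
Burkholder's inequality gives
\begin{align}\label{burk}
\Big\|\Big(\int h^2\,dN^0\Big)^{1/2}\Big\|_p\le C_p\|F\|_p,\quad1<p<\infty.
\end{align}
If $J$ is predictable with $\E\int J^2\,d\lambda<\infty$, then $\int J\,d\tilde N$ is centered with variance $\E\int J^2\,d\lambda$. If also $|J|\le c$, then Bernstein's inequality for martingales \cite[Lemma~2.1]{vdG} yields, for $z\ge1$,
\begin{align}\label{bern}
\Pb\Big(\Big|\int J\,d\tilde N\Big|\ge zc,\ \int J^2\,d\lambda\le c^2\Big)\le2\exp\Big(-\frac{z^2}{2(1+z)}\Big)\le2e^{-z/4}.
\end{align}

\section{Further results and examples}\label{results}

The proof of tightness involves local functionals which are not functions of $X_0$. We therefore prove the following extension of Theorem~\ref{mainID}.

\begin{theorem}\label{suff}
Suppose that \eqref{G} holds and let $F$ be a square integrable local functional. Then $\sum_k|\Cov(F_0,F_k)|\le K\Var F$, and the processes
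\begin{align*}
W_n(u)=n^{-d/2}\sum_{0<k\le nu}(F_k-\E F),\quad u\in[0,1]^d,
\end{align*}
converge in distribution, with respect to the uniform norm, to $\eta B$, where $\eta^2=\sum_k\Cov(F_0,F_k)$.
\end{theorem}

For stable fields the converse holds, also in the vector-valued case.

\begin{theorem}\label{nec}
Let $(X_k)_{k\in\Z^d}$ be a stationary $\R^q$-valued $\alpha$-stable field, $0<\alpha<2$. Suppose that $W_n^f(1,\dots,1)$, $n\ge1$, is tight for every $f$ with $\E f(X_0)^2<\infty$. Then \eqref{G} holds for some $K<\infty$.
\end{theorem}

\begin{remark}
Theorem~\ref{nec} concerns the class of all square integrable functions. A particular $f$ may satisfy the invariance principle although \eqref{G} fails. However, the use of the Banach--Steinhaus theorem in the proof shows that such functions then form a meagre subset of $L^2$.
\end{remark}

\begin{example}\label{MA}
Let $M$ be a symmetric $\alpha$-stable random measure on $\R^d$ with Lebesgue control measure. For $\varphi\in L^\alpha(\R^d)$ and $\Delta>0$, set $X_k=\int\varphi(k\Delta-s)\,M(ds)$. Splitting $\R^d$ into cubes gives
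\begin{align*}
\int_{\R^d}|\varphi(s)|^\alpha\,ds\,\sum_k\rho(k)=\int_{[0,\Delta]^d}\Big(\sum_k|\varphi(s+k\Delta)|^{\alpha/2}\Big)^2ds.
\end{align*}
Hence the statements of Theorem~\ref{main} hold if and only if
\begin{align}\label{per}
\Big(s\mapsto\sum_k|\varphi(s+k\Delta)|^{\alpha/2}\Big)\in L^2([0,\Delta]^d).
\end{align}
This is the periodization condition of \cite{NP}, with exponent $\alpha/2$. If $|\varphi(s)|$ is of exact order $|s|^{-\beta}$ at infinity, it means that $\alpha\beta>2d$. For linear fractional stable noise with index $H\neq1/\alpha$, it means that $H<1-1/\alpha$.

For a discrete-time moving average with coefficients $(a_j)$, condition \eqref{per} becomes $\sum_j|a_j|^{\alpha/2}<\infty$. This is the condition used in \cite{Hsing} for bounded functions, and it is thus necessary and sufficient for the whole of $L^2$. The coefficients $a_j=(j\log^2j)^{-2/\alpha}$, $j\ge2$, satisfy it, although $\sum_k\rho(k)^\vartheta=\infty$ for all $\vartheta<1$.
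\end{example}

\begin{example}\label{pairs}
For Gaussian sequences with summable covariances, the central limit theorem also holds for square integrable functions of finitely many consecutive variables \cite{Arc}. This is false for stable sequences. In Example~\ref{MA}, take $d=\Delta=1$ and $\varphi(s)=(1+s)^{-\beta}\1\{s\ge0\}$, with $\beta>1/\alpha$ arbitrarily large, and consider the $\R^2$-valued sequence $(X_k,X_{k+1})$. Its L\'evy measure is the image of $c|z|^{-1-\alpha}\,dz\,ds$ under
\begin{align*}
x_k=z\big(\varphi(s+k),\varphi(s+k+1)\big),\quad k\in\Z.
\end{align*}
The ratio $\varphi(s+1)/\varphi(s)$ is strictly increasing on $[0,\infty)$, so $x_0$ determines $(s,z)$ when its first coordinate is nonzero. For $m\in\mathbb N$ we can therefore choose $\psi$ such that $\psi(x_0)=\1\{0<s<m,\ 1<z<2\}$. Then $\int\psi^2\,d\nu=c'm$, whereas the left-hand side of \eqref{G} equals $c'm^2$. By Theorem~\ref{nec}, there is a square integrable $f$ for which $n^{-1/2}\sum_{k=1}^n(f(X_k,X_{k+1})-\E f(X_0,X_1))$ is not tight.
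\end{example}

\begin{example}\label{max}
A stationary max-stable field with standard Fr\'echet margins can be written as $X_k=\max\{v:(t,v)\in N^k\}$. Here $Q$ is given by \eqref{Qstable} with $\alpha=1$, $g_k\ge0$ and $\int g_k\,d\mu=1$. Theorem~\ref{main} remains true for such fields, with $\rho(k)=\int\sqrt{g_0g_k}\,d\mu$. The only change is in \eqref{mecke} below, where $v+X_0/R$ is replaced by $v\vee(X_0/R)$. For a Brown--Resnick field with variogram $\gamma$, that is, $g_k=\exp(Z_k-\gamma(k)/2)$ with $Z_k$ centered Gaussian of variance $\gamma(k)$ and $Z_0=0$, the condition is $\sum_ke^{-\gamma(k)/8}<\infty$. The central limit theorems in \cite{DE,KDR} require a moment of order $2+\delta$ and $\int g_0\wedge g_k\,d\mu=O(|k|^{-b})$ for some $b>2d$ (at least). The latter implies summability of $\rho$, since $\rho(k)^2\le2\int g_0\wedge g_k\,d\mu$.
\end{example}

\section{Proofs}\label{proofs}

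Until the end of the proof of Theorem~\ref{suff} we assume \eqref{G}, and $C$ denotes constants depending only on $d$ and $K$. The first lemma takes the place of the Young type inequality in \cite{NP}.

\begin{lemma}\label{young}
Let $h(N^0;t,v)$ be measurable and zero for $v=0$. Set $H_k(t,x)=h(N^k;t,x_k)$, $V=\int h^2\,dt\,d\nu$ and $\bar h(t,v)=\|h(N^0;t,v)\|_2$. Then, for finite $A\subseteq\Z^d$,
\begin{gather}
\int\Big(\sum_{k\in A}|H_k|\Big)^2d\lambda\le K\sum_{k\in A}V_k,\label{Y1}\\
\sum_k\E\int|H_0H_k|\,d\lambda\le\sum_k\int\bar h(t,x_0)\bar h(t,x_k)\,\lambda(dt,dx)\le K\E V.\label{Y2}
\end{gather}
In particular, every square integrable local functional $F$ satisfies
\begin{align}\label{Y3}
\sum_k|\Cov(F_0,F_k)|\le K\Var F\quad\text{and}\quad\Var S_A(F)\le K|A|\Var F.
\end{align}
\end{lemma}

\begin{proof}
Let $\psi_k\ge0$, $k\in\Z^d$, be functions vanishing at $0$, and put $\Psi=(\sum_k\psi_k^2)^{1/2}$. By shift invariance, the Cauchy--Schwarz inequality and \eqref{G},
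\begin{align*}
\int\Big(\sum_k\psi_k(x_k)\Big)^2dQ&=\sum_m\int\sum_k\psi_k(x_0)\psi_{k+m}(x_m)\,dQ\\
&\le\sum_m\int\Psi(x_0)\Psi(x_m)\,dQ\le K\sum_k\int\psi_k^2\,d\nu.
\end{align*}
For a fixed outcome and fixed $t$, apply this to $\psi_k=|h(N^k;t,\cdot)|\1\{k\in A\}$. Integrating in $t$ gives \eqref{Y1}. Since $\|H_k(t,x)\|_2=\bar h(t,x_k)$, the first inequality in \eqref{Y2} is the Cauchy--Schwarz inequality. The second is \eqref{G} with $\psi=\bar h(t,\cdot)$. Finally, \eqref{Y3} follows from \eqref{Y2}, \eqref{rep} and the isometry.
\end{proof}

\begin{lemma}\label{fdd}
In the setting of Theorem~\ref{suff}, the finite-dimensional distributions of $W_n$ converge to those of $\eta B$.
\end{lemma}

\begin{proof}
Let $A_m=\{x:|x_0|>1/m\}$. By \eqref{G}, $\sum_kQ(A_m\cap\theta_k^{-1}A_m)<\infty$. Hence we can choose $k(m)$ such that the set
\begin{align*}
A_m'=\{x\in A_m:|x_k|\le1/m\text{ whenever }|k|>k(m)\}
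\end{align*}
satisfies $Q(A_m\setminus A_m')\le2^{-m}$. By the Borel--Cantelli lemma, the sets $D_m=\bigcap_{l\ge m}A_l'$ increase to $\{x_0\neq0\}$, up to a null set. Moreover, $D_m\cap\theta_k^{-1}D_m=\emptyset$ for $|k|>k(m)$.

Let $\mathcal G_m$ be generated by the restriction of $N$ to $[0,1]\times D_m$. With $H_0$ as in \eqref{rep}, define
\begin{align*}
H^m(t,x)=\1_{D_m}(x)\,\E[H_0(t,x)\mid\mathcal G_m]\quad\text{and}\quad F^m=\int H^m\,d\tilde N.
\end{align*}
The conditional expectation is obtained by integrating out the independent restriction of $N$ to $[0,1]\times D_m^c$, so $H^m$ is predictable. Let $F^m_k$ be the same functional of the shifted process $\theta_kN$. It depends only on the points of $N$ in $[0,1]\times\theta_k^{-1}D_m$. Thus $(F^m_k)_{k\in\Z^d}$ is stationary, centered, square integrable and $k(m)$-dependent. By the central limit theorem for such fields \cite{Rosen}, the finite-dimensional distributions of its partial sum process converge to those of $\eta_mB$, where $\eta_m^2=\sum_k\E[F_0^mF_k^m]$.

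Set $e_m(t,x)=\|H_0(t,x)-H^m(t,x)\|_2$. Then $e_m(t,x)\le\bar h(t,x_0)$. Since $H_0(t,x)$ depends only on the points of $N$ in $[0,1]\times\{x_0\neq0\}$, martingale convergence shows that $e_m\to0$ $\lambda$-almost everywhere. By the isometry,
\begin{align*}
\sum_k|\Cov(F_0-F_0^m,F_k-F_k^m)|\le\sum_k\int e_m(t,x)e_m(t,\theta_kx)\,\lambda(dt,dx)=:\varepsilon_m,
\end{align*}
and $\varepsilon_m\to0$ by \eqref{Y2} and dominated convergence. Consequently, $\Var\sum_{k\in A}(F_k-F_k^m)\le\varepsilon_m|A|$ for all finite $A$. Taking $A=\Lambda_n$ and letting $n\to\infty$ gives $|\eta-\eta_m|\le\varepsilon_m^{1/2}$. The claim now follows from \cite[Theorem~3.2]{Bill}.
\end{proof}

We turn to tightness. Let $F\ge0$ be a local functional with $\E F^2\le1$, and split it into the layers
\begin{align*}
G^0=F\1\{F\le1\},\quad G^l=F\1\{2^{(l-1)/2}<F\le2^{l/2}\},\quad l\ge1.
\end{align*}
Let $h^l$ be the integrand of $G^l$. For $L\in\{0,1,\dots,\infty\}$, put
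\begin{align*}
\hat h^L=\sum_{0\le l\le L}|h^l|\quad\text{and}\quad\hat V^L=\int(\hat h^L)^2\,dt\,d\nu.
\end{align*}
Note that $\hat V^L$ is again a local functional. We define $H^l_k$ and $\hat H_k^L$ from $h^l$ and $\hat h^L$ as in \eqref{rep}.

\begin{lemma}\label{layers}
It holds that $\E\hat V^\infty\le C$, and $\E(\hat V^L)^2\le C2^L$ for all finite $L$.
\end{lemma}

\begin{proof}
Let $w_l=\E(G^l)^2$, so that $\sum_lw_l\le1$. For $l<m$ we have $\|G^l\|_3\le2^{l/6}w_l^{1/3}$ and $\|G^m\|_{3/2}\le2^{-(m-1)/6}w_m^{2/3}$. By predictability, the Cauchy--Schwarz and H\"older inequalities, and \eqref{burk},
\begin{align*}
\E\int|h^lh^m|\,dt\,d\nu&=\E\int|h^lh^m|\,dN^0\le\E\Big[\Big(\int(h^l)^2\,dN^0\Big)^{1/2}\Big(\int(h^m)^2\,dN^0\Big)^{1/2}\Big]\\
&\le C\|G^l\|_3\|G^m\|_{3/2}\le C2^{-(m-l)/6}(w_l+w_m).
\end{align*}
For $l=m$ the left-hand side is at most $w_l$. Summing over $l$ and $m$ proves the first claim.

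Next, let $A_t=\int_0^t\int(h^l)^2\,d\nu\,ds$ and let $(\mathcal F_t)$ be the filtration of $N^0$. Since $0\le G^l\le2^{l/2}$, we have $\E[A_1-A_t\mid\mathcal F_t]=\Var(G^l\mid\mathcal F_t)\le2^l$. Hence
\begin{align*}
\E A_1^2=2\E\int_0^1(A_1-A_t)\,dA_t\le2^{l+1}\E A_1\le2^{l+1}.
\end{align*}
Minkowski's inequality now gives $\|(\hat V^L)^{1/2}\|_4\le\sum_{l\le L}2^{(l+1)/4}\le C2^{L/4}$.
\end{proof}

For $u\in[0,1]^d$, let $\pi_iu$ be obtained by rounding each coordinate of $u$ down to a multiple of $2^{-i}$.

\begin{lemma}\label{chain}
In the setting of Theorem~\ref{suff}, with $n=2^I$, it holds for every $\varepsilon>0$ that
\begin{align*}
\lim_{\ell\to\infty}\limsup_{I\to\infty}\Pb\Big(\sup_u|W_n(u)-W_n(\pi_\ell u)|>\varepsilon\Big)=0.
\end{align*}
\end{lemma}

\begin{proof}
By linearity we may assume that $F\ge0$ and $\E F^2\le1$. For $\ell\le i\le I$, set
\begin{align*}
L(i)=Id-i,\quad a_i=2^{L(i)/2}=n^{d/2}2^{-i/2},\quad c_i=n^{d/2}2^{-i/8},
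\end{align*}
and $F^{(i)}=F\1\{F\le a_i\}=\sum_{l\le L(i)}G^l$.

A \emph{slab of level $i$} is a set $\{k\in\Lambda_n:j2^{-i}<k_r/n\le(j+1)2^{-i}\}$ with $1\le r\le d$ and $0\le j<2^i$. There are $d2^i$ of them, each with $n^d2^{-i}$ elements. Given $u$, let $R_i=\{k:0<k\le n\pi_iu\}$. Let $C_i$ be the union, over those $r$ with $u_r<1$, of the slabs with $j2^{-i}=(\pi_iu)_r$. Both sets depend on $u$ only through $\pi_iu$, and
\begin{align*}
R_i\subseteq R_{i+1},\quad C_{i+1}\subseteq C_i,\quad R_I\setminus R_i\subseteq C_i,\quad|C_i|\le dn^d2^{-i}.
\end{align*}
The quantity to be estimated is $n^{-d/2}S_{R_I\setminus R_\ell}(F)$.

\medskip
\emph{Step 1: Reduction to stochastic integrals.} For fixed $\ell$, as $n\to\infty$,
\begin{align}\label{top}
\E\sup_u|S_{R_I\setminus R_\ell}(F-F^{(\ell)})|\le\frac{2n^d}{a_\ell}\E\big[F^2\1\{F>a_\ell\}\big]=o(n^{d/2}).
\end{align}
Since $F^{(i-1)}-F^{(i)}=G^{L(i-1)}$, summation by parts gives
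\begin{align*}
S_{R_I\setminus R_\ell}(F^{(\ell)})=\sum_{i=\ell+1}^I\Big(S_{R_i\setminus R_{i-1}}(F^{(i)})+S_{R_I\setminus R_{i-1}}(G^{L(i-1)})\Big).
\end{align*}
The layer $G=G^{L(i-1)}$ is nonnegative, and therefore
\begin{align*}
-|C_{i-1}|\E G\le S_{R_I\setminus R_{i-1}}(G)\le S_{C_{i-1}}(G)+|C_{i-1}|\E G.
\end{align*}
Also $\E G\le1/a_i$, so $|C_{i-1}|\E G\le2dn^{d/2}2^{-i/2}$. It follows that
\begin{align}\label{red}
|S_{R_I\setminus R_\ell}(F^{(\ell)})|\le\max_{\delta\in\{0,1\}}\Big|\sum_{i=\ell+1}^I\int J_i\,d\tilde N\Big|+Cn^{d/2}2^{-\ell/2},
\end{align}
where
\begin{align*}
J_i=\sum_{k\in R_i\setminus R_{i-1}}\sum_{l\le L(i)}H_k^l+\delta\sum_{k\in C_{i-1}}H_k^{L(i-1)}.
\end{align*}
For $\ell\le j<I$, put $U_j=2\sum_{k\in C_j}\hat H_k^{L(j)}$. The sets $R_i\setminus R_{i-1}$, $i>j$, are disjoint subsets of $C_j$. The indices $L(i-1)$, $i>j$, are distinct and at most $L(j)$. Hence
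\begin{align}\label{env}
\sum_{i>j}|J_i|\le U_j,
\end{align}
and $U_j$ is nonincreasing in $j$.

\medskip
\emph{Step 2: Control of the predictable variations.} Let $\Omega_n$ be the event that $\int U_j^2\,d\lambda\le c_j^2$ for all $u$ and all $\ell\le j<I$. By \eqref{Y1}, $\int U_j^2\,d\lambda\le4K\sum_{k\in C_j}\hat V_k^{L(j)}$. So if $\Omega_n$ fails, there are $j$ and a slab $A$ of level $j$ with
\begin{align*}
\sum_{k\in A}\hat V_k^{L(j)}>\frac{c_j^2}{4Kd}.
\end{align*}
By Lemma~\ref{layers}, this sum has mean at most $Cn^d2^{-j}=C2^{-3j/4}c_j^2$. This is less than $c_j^2/(8Kd)$ once $\ell$ is large. By \eqref{Y3}, applied to the local functional $\hat V^{L(j)}$, and Lemma~\ref{layers}, its variance is at most $Cn^d2^{-j}a_j^2$. Chebyshev's inequality thus gives
\begin{align}\label{good}
\Pb(\Omega_n^c)\le C\sum_{j\ge\ell}2^j\,\frac{n^d2^{-j}a_j^2}{c_j^4}=C\sum_{j\ge\ell}2^{-j/2}\le C2^{-\ell/2}.
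\end{align}

\medskip
\emph{Step 3: Adaptive truncation.} Let $\tau=\tau(t,x)$ be the smallest $j\in\{\ell,\dots,I-1\}$ with $U_j(t,x)>c_j$, and set $\tau=I$ if there is none. This function is predictable, and
\begin{align}\label{split}
\sum_{i=\ell+1}^IJ_i=\sum_{i=\ell+1}^IJ_i\1\{\tau\ge i\}+\sum_{j=\ell}^{I-1}\1\{\tau=j\}\sum_{i>j}J_i.
\end{align}
Fix $i>\ell$ and consider the integrands $J_i\1\{\tau\ge i\}$ and, if $i<I$, $U_i\1\{\tau=i\}$. They depend on $(u,\delta)$ only through $(\pi_iu,\delta)$, so there are at most $3\cdot4^{di}$ of them. By \eqref{env} and monotonicity, each is bounded in absolute value by $U_{i-1}\1\{U_{i-1}\le c_{i-1}\}$. Apply \eqref{bern} with $c=c_{i-1}$ and $z=8di$. We find an event $\Omega_n'\subseteq\Omega_n$ with
\begin{align}\label{good2}
\Pb(\Omega_n\setminus\Omega_n')\le6\sum_{i>\ell}(4e^{-2})^{di},
\end{align}
on which, for every $i>\ell$, the integrals of all these integrands with respect to $\tilde N$ are at most $8di\,c_{i-1}$ in absolute value.

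We have $U_j\1\{\tau=j\}\le U_j^2/c_j$. The terms of the second sum in \eqref{split} are therefore in $L^1(\Pb\otimes\lambda)$ and can be integrated pathwise. For $j>\ell$ we get, on $\Omega_n'$,
\begin{align*}
\Big|\int\1\{\tau=j\}\sum_{i>j}J_i\,d\tilde N\Big|&\le\int U_j\1\{\tau=j\}\,d\tilde N+2\int U_j\1\{\tau=j\}\,d\lambda\\
&\le8dj\,c_{j-1}+2c_j.
\end{align*}
For $j=\ell$, put $U^*=2\sum_{k\in\Z^d}\hat H_k^\infty$. The integral of the corresponding term is bounded, uniformly in $u$ and $\delta$, by
\begin{align*}
Z_n=2\sum_{k\in\Lambda_n}\int\hat H_k^\infty\1\{U^*>c_\ell\}\,(dN+d\lambda).
\end{align*}
By \eqref{Y2} and Lemma~\ref{layers}, $\E\int\hat H_0^\infty U^*\,d\lambda<\infty$. For fixed $\ell$, stationarity and dominated convergence therefore give
\begin{align}\label{lind}
\E Z_n\le\frac{4n^d}{c_\ell}\,\E\int\hat H_0^\infty U^*\1\{U^*>c_\ell\}\,d\lambda=o(n^{d/2}).
\end{align}

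Combining these bounds with \eqref{red} and \eqref{split}, we obtain on $\Omega_n'$ that
\begin{align*}
n^{-d/2}\sup_u|S_{R_I\setminus R_\ell}(F^{(\ell)})|\le C\sum_{i>\ell}i2^{-i/8}+n^{-d/2}Z_n.
\end{align*}
The lemma follows from \eqref{top}, \eqref{good}, \eqref{good2} and \eqref{lind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
The covariance bound is part of \eqref{Y3}. By Lemma~\ref{fdd}, $W_n(\pi_\ell\,\cdot)$ converges in distribution to $\eta B(\pi_\ell\,\cdot)$ for each $\ell$. Moreover, $B(\pi_\ell\,\cdot)\to B$ uniformly, almost surely. All these processes take values in a common separable space of bounded functions. Lemma~\ref{chain} and \cite[Theorem~3.2]{Bill} thus give the convergence along $n=2^I$. In particular, this subsequence is asymptotically equicontinuous in probability.

For general $n$, let $n'$ be the power of $2$ with $n\le n'<2n$. Then $W_n(u)=(n'/n)^{d/2}W_{n'}(un/n')$, so the whole sequence is asymptotically equicontinuous. Together with Lemma~\ref{fdd}, this proves the theorem.
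\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainID}]
By \eqref{LI}, we can apply Theorem~\ref{suff} to $F=f(X_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
The maps $f\mapsto W_n^f(1,\dots,1)$ are linear and continuous from $L^2$ of the law of $X_0$ into $L^0(\Pb)$, equipped with convergence in probability. By assumption they are pointwise bounded. The Banach--Steinhaus theorem for topological vector spaces \cite[Theorem~2.5]{Rudin} shows that they are equicontinuous. Hence there is $a>0$ such that, for all $n$ and $f$,
\begin{align}\label{BS}
\Pb\big(|S_{\Lambda_n}(f(X_0))|>an^{d/2}\|f(X_0)\|_2\big)\le1/100.
\end{align}

Let $\psi\ge0$ be continuous with compact support in $\R^q\setminus\{0\}$, and suppose that $\int\psi^2\,d\nu=1$. For $R>0$, consider the local functionals
\begin{align*}
F^R=\psi(X_0/R)\quad\text{and}\quad Y^R=\int\psi(v/R)\,N^0(dt,dv).
\end{align*}
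We have $R^\alpha\E Y^R=\int\psi\,d\nu$. A stable law is regularly varying with limit measure $\nu$ (use scaling and \cite[Corollary~8.9]{Sato}). Hence $R^\alpha\E F^R\to\int\psi\,d\nu$ and $R^\alpha\E(F^R)^2\to1$ as $R\to\infty$. Write $F^R\wedge Y^R=Y^R(1\wedge F^R/Y^R)$. By the Mecke formula \cite[Theorem~4.1]{LPbook}, \eqref{LI} and the homogeneity of $\nu$,
\begin{align}\label{mecke}
R^\alpha\E[F^R\wedge Y^R]=\int_{\psi>0}\psi(v)\,\E\Big[1\wedge\frac{\psi(v+X_0/R)}{\psi(v)+Y^R}\Big]\nu(dv)\to\int\psi\,d\nu,
\end{align}
since $X_0/R$ and $Y^R$ tend to zero in probability. As $|x-y|=x+y-2(x\wedge y)$, we conclude that $\E|F^R-Y^R|=o(R^{-\alpha})$.

Fix $T>0$, choose $R=R(n)$ such that $n^dR^{-\alpha}=T$, and set $Y_n=S_{\Lambda_n}(Y^R)$. Then $\E|S_{\Lambda_n}(F^R)-Y_n|\to0$ and $n^{d/2}\|F^R\|_2\to\sqrt T$. With $y=2a\sqrt T$, it follows from \eqref{BS} that
\begin{align}\label{tightY}
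\Pb(|Y_n|>y)\le1/50\quad\text{for all large }n.
\end{align}

The variable $Y_n$ is a centered compound Poisson variable with positive jumps. With $\phi(z)=e^{-z}-1+z$ and $\Psi_n(x)=\sum_{k\in\Lambda_n}\psi(x_k)$,
\begin{align*}
\kappa(s):=\log\E e^{-sY_n}=R^{-\alpha}\int\phi(s\Psi_n)\,dQ,\quad s\ge0.
\end{align*}
Since $\phi(z)/z^2$ is decreasing, $\kappa(2s)\le4\kappa(s)$. We claim that \eqref{tightY} implies $\kappa(s)\le1$ for $s=1/(4y)$. Otherwise $\kappa(s')=1$ for some $s'<s$, and the Paley--Zygmund inequality gives
\begin{align*}
\Pb(e^{-s'Y_n}>e/2)\ge\tfrac14e^{2\kappa(s')-\kappa(2s')}\ge\tfrac14e^{-2}>1/50.
\end{align*}
On this event $-Y_n>4y\log(e/2)>y$, which contradicts \eqref{tightY}.

The function $\chi(z)=\phi(z)/z$, with $\chi(0)=0$, is increasing. By shift invariance, for $n>2m$,
\begin{align*}
\kappa(s)&=R^{-\alpha}s\sum_{k\in\Lambda_n}\int\psi(x_k)\chi(s\Psi_n(x))\,dQ\\
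&\ge R^{-\alpha}(n-2m)^d\,s\int\psi(x_0)\chi\Big(s\sum_{|k|\le m}\psi(x_k)\Big)dQ.
\end{align*}
Take $s=1/(4y)$ and let $n\to\infty$, so that $R^{-\alpha}(n-2m)^d\to T$. Then let $T\to\infty$. Since $Ts^2=1/(64a^2)$ and $\chi(z)\sim z/2$ as $z\downarrow0$, Fatou's lemma yields
\begin{align*}
\sum_{|k|\le m}\int\psi(x_0)\psi(x_k)\,dQ\le128a^2.
\end{align*}
Letting $m\to\infty$ proves \eqref{G}, with $K=128a^2$, for continuous $\psi\geq0$ of compact support in $\R^q\setminus\{0\}$. Any nonnegative $\psi\in L^2(\nu)$ is a limit of such functions, both in $L^2(\nu)$ and $\nu$-almost everywhere. Another application of Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clearly (ii) implies (iii). By Theorems~\ref{mainID} and~\ref{nec}, it remains to show that (i) is equivalent to \eqref{G}.

By \eqref{Qstable} and stationarity, the numbers $p_\pm=\int(g_k)_\pm^\alpha\,d\mu$ do not depend on $k$, and $\nu$ has density $p_\pm|v|^{-1-\alpha}$ on $\{\pm v>0\}$. Let $p$ be the smallest nonzero number among $p_+$ and $p_-$. For $\psi$ as in \eqref{G} and $\mu$-almost all $s$, a change of variables gives
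\begin{align*}
\int_0^\infty\psi(zg_k(s))^2z^{-1-\alpha}\,dz\le p^{-1}|g_k(s)|^\alpha\int\psi^2\,d\nu.
\end{align*}
By the Cauchy--Schwarz inequality in $z$,
\begin{align*}
\int\psi(x_0)\psi(x_k)\,dQ\le\frac{p_++p_-}{p}\,\rho(k)\int\psi^2\,d\nu.
\end{align*}
Thus (i) implies \eqref{G}.

Conversely, take $\psi(v)=|v|^{\alpha/2}\1\{1\le|v|\le R\}$. Then $\int\psi^2\,d\nu=(p_++p_-)\log R$ and
\begin{align*}
\int\psi(x_0)\psi(x_k)\,dQ=\int_{g_0g_k\neq0}|g_0g_k|^{\alpha/2}\Big(\log R-\big|\log|g_0/g_k|\big|\Big)_+d\mu.
\end{align*}
Insert this in \eqref{G}, divide by $(p_++p_-)\log R$ and let $R\to\infty$. Monotone convergence gives $\sum_k\rho(k)\le K$.
\end{proof}

\end{document}
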